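\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\rv}{\langle v\rangle}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[A short proof for the Lenard--Balescu equation]{A short proof of global well-posedness\\for the Lenard--Balescu equation near equilibrium}
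\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lenard--Balescu equation describes collisional relaxation in the presence of dynamical screening. For smooth interactions, Duerinckx and Winter proved that small $H^s$ perturbations of a Maxwellian, $s\ge2$, give rise to unique global solutions. We give a short self-contained proof of their theorem. The collision operator is written as an average over directions of one-dimensional Fokker--Planck operators. The nonlinear estimates then reduce to a product rule on the line, and the solution is obtained by a single contraction on the whole time axis. The argument covers every real $s>\frac32$ and only requires the potential to lie in $L^1\cap\dot H^{1/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a spatially homogeneous system of particles with pair potential $V$, in dimension $d\ge2$. According to Balescu, Guernsey and Lenard~\cite{Balescu,Guernsey,Lenard}, its velocity density $F$ evolves on long time scales by
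\begin{equation}\label{eq:LB}
\partial_tF\,=\,\nabla\cdot\int_{\R^d}B(v,v-v_*;\nabla F)\,\big(F_*\nabla F-F\nabla_*F_*\big)\,dv_*.
\end{equation}
Here stars indicate evaluation at $v_*$, and the collision kernel and the dispersion function are
\begin{align*}
B(v,v-v_*;\nabla F)&:=\int_{\R^d}(k\otimes k)\,\pi\widehat V(k)^2\,\frac{\delta(k\cdot(v-v_*))}{|\e(k,k\cdot v;\nabla F)|^2}\,\frac{dk}{(2\pi)^d},\\
\e(k,k\cdot v;\nabla F)&:=1+\widehat V(k)\int_{\R^d}\frac{k\cdot\nabla F(v_*)}{k\cdot(v-v_*)-i0}\,dv_*.
\end{align*}
The Maxwellians $\mu_\beta(v):=(\beta/\pi)^{d/2}e^{-\beta|v|^2}$ are stationary. Replacing $\e$ by $1$ gives the Landau equation. The additional difficulty of~\eqref{eq:LB} is that its kernel depends, nonlinearly and nonlocally, on the gradient of the solution.

\medskip
For Coulomb interactions, $\e$ is not bounded away from zero even at equilibrium~\cite{Strain}. For smooth potentials it is, and Duerinckx and Winter~\cite{DW} used this to prove global well-posedness near $\mu_\beta$, adapting Guo's energy method for the Landau equation~\cite{Guo}. Their scheme has since been extended in two directions. Le Bihan~\cite{LB} treats the quantum equation and its semiclassical limit, for data with at least five derivatives. Jung and Nguyen~\cite{JN} treat the inhomogeneous equation on the torus, with $d+7$ derivatives, building on the lemmas of~\cite{DW}. As far as we know, the original proof is still the only one available for the main theorem of~\cite{DW}. The purpose of this note is to give a simpler one, which yields the following slightly stronger statement.

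\begin{theor}[Global well-posedness near equilibrium]\label{th:global}
Let $d\ge2$, and let $V\in L^1\cap\dot H^{1/2}(\R^d)$ be isotropic and positive definite. For every real $s>\frac32$ and every $0<\beta<\infty$, there is a constant $C_{V,\beta,s}$ with the following property. If $F^\circ=\mu_\beta+\sqrt{\mu_\beta}f^\circ\ge0$, with
\[\|f^\circ\|_{H^s(\R^d)}\le\tfrac1{C_{V,\beta,s}},\qquad\int_{\R^d}\big(1,v,\tfrac12|v|^2\big)\sqrt{\mu_\beta}\,f^\circ=0,\]
then~\eqref{eq:LB} has a unique global strong solution $F=\mu_\beta+\sqrt{\mu_\beta}f$ with initial data $F^\circ$ and with $f\in L^\infty(\R^+;H^s(\R^d))$. This solution is nonnegative, and for all $t\ge0$,
\[\|f^t\|_{H^s(\R^d)}\,\lesssim_{V,\beta,s}\,\|f^\circ\|_{H^s(\R^d)}.\]
\end{theor}

The solution is strong in the sense that $\e$ is bounded away from zero and $\partial_tf\in L^2(\R^+;H^{s-1})$, so that~\eqref{eq:LB} holds almost everywhere. Uniqueness is proved in a larger class, with no condition of size or sign: that of all $\mu_\beta+\sqrt{\mu_\beta}g$, $g\in L^\infty_\loc(\R^+;H^s)$, for which the flux in~\eqref{eq:LB} is defined and locally integrable and the Cauchy problem holds in the sense of distributions.

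Theorem~1 of~\cite{DW} assumes $s\ge2$, $V\in L^1\cap\dot H^2$ and $xV\in L^2$. Since $L^1\cap\dot H^2\subset\dot H^{1/2}$, it is contained in the above. The range $s>\frac32$ is the one anticipated in~\cite{DW}. We do not revisit the other three theorems of that paper.

\medskip
The proof in~\cite{DW} works mostly with the matrix $B$, which is singular, anisotropic, and not of convolution type. It needs pointwise bounds on all derivatives of the diffusion matrix, a smoothing estimate for the nonlocal part of the linearized operator (based on the Hardy--Littlewood--Sobolev inequality and Calder\'on--Zygmund theory), and a case analysis of the derivatives of $|\e|^{-2}$. Coercivity is obtained by contradiction, and a local solution is constructed and then continued. None of these steps is needed below. Instead, we fix the direction $\omega=k/|k|$ and integrate over it last.
\begin{enumerate}[$\bullet$]
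\item For fixed $\omega$, the Dirac mass becomes an integral over a hyperplane, and every coefficient is a function of the single variable $\omega\cdot v$. The nonlinear estimates follow from one product rule, in the same way for all $d$ and $s$.
\item The average over $\omega$ matters only for coercivity, an estimate at the $L^2$ level, which we derive from two explicit Gaussian identities.
\item The resulting linear estimate is uniform in time and recovers the derivative lost in the nonlinearity, so one fixed-point argument gives the global solution.
\end{enumerate}

\medskip
Several ingredients come from earlier work. The perturbative setting and the anisotropic dissipation norm are those of~\cite{Guo,DW}. The observation that Sobolev's embedding is only needed in the direction of $k$ is made in~\cite{DW}, where it serves for the critical terms; we apply it to the whole equation. A dissipation norm written as an average over wave vectors appears in~\cite{LB}. The one-dimensional form of $\e$ and the argument for its non-vanishing go back to Penrose~\cite{Penrose}; see~\cite{CGMT} for a numerical use of that form. The identities behind coercivity are a linearized version of Desvillettes' method for the Landau entropy dissipation~\cite{Desvillettes}; other constructive coercivity proofs for the Landau operator are in~\cite{Mouhot,MS}. Contracting in a weak norm on a ball of a strong norm is a classical device, see~\cite{Kato}. No result of these papers is used in the proof.

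\subsection*{Notation}
\begin{enumerate}[$\bullet$]
\item We write $\lesssim$, $\gtrsim$, $\simeq$ for inequalities up to positive constants, also denoted by $c,C$. In Section~\ref{sec:global} these may depend on $d$, $V$ and the orders of differentiation, but never on the time or the direction $\omega$.
\item We set $\rv:=(1+|v|^2)^{1/2}$, $\Sp:=\Sp^{d-1}$, and $a\wedge b:=a\otimes b-b\otimes a$. The pairing $\langle\cdot,\cdot\rangle$ is that of $L^2(\R^d)$, extended to $H^{-1}\times H^1$.
\item $C_b^\infty$ is the space of smooth functions that are bounded together with all their derivatives. Multiplication by such a function is bounded on every $H^r$.
\end{enumerate}

\section{Global well-posedness near equilibrium}\label{sec:global}

The substitution $F^t(v)=\beta^{d/2}\tilde F^{t/\sqrt\beta}(\sqrt\beta\,v)$ turns~\eqref{eq:LB} into the same equation with potential $\beta V$. We therefore take $\beta=1$ and write $\mu:=\mu_1$. We also discard the trivial case $V=0$. Viewing $\widehat V$ as a function of $\kappa=|k|$, the assumptions then give
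\begin{equation}\label{eq:V}
0\le\widehat V\le\|V\|_{L^1},\qquad0<\int_0^\infty\kappa^d\,\widehat V(\kappa)^2\,d\kappa<\infty.
\end{equation}

Given $\omega\in\Sp$, decompose $v=u\omega+y$ with $u=\omega\cdot v$ and $y\in\omega^\bot$, so that $\partial_u=\omega\cdot\nabla$. The Maxwellian factorizes as
\[\mu(v)=m(u)\gamma(y)^2,\qquad m(u):=\pi^{-\frac12}e^{-u^2},\qquad\gamma(y):=\pi^{-\frac{d-1}4}e^{-\frac12|y|^2}.\]
Leaving the dependence on $\omega$ implicit, we define
\[Pg(u):=\int_{\omega^\bot}g(u\omega+y)\,\gamma(y)\,dy,\qquad\Pi g:=\gamma\,Pg,\qquad D:=\partial_u+u,\qquad D^*:=-\partial_u+u.\]
Both $P$ and $\Pi$ commute with $\partial_u$ and with multiplication by functions of $u$. For $r\ge0$, the map $P:H^r(\R^d)\to H^r(\R)$ has norm at most $1$, and $\Pi$ is bounded on $H^r(\R^d)$. On $L^2(\R^d)$, $\Pi$ is an orthogonal projection.

Write $F=\sqrt\mu\,\phi$ with $\phi=\sqrt\mu+f$. The integral of $F$ over the hyperplane $\{\omega\cdot v=u\}$ is $\sqrt m\,P\phi=m+\sqrt m\,Pf$. Hence, for $k=\kappa\omega$,
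\[\e(k,k\cdot v;\nabla F)=1+\widehat V(\kappa)\,z_f(u),\qquad z_f:=\Cc\,\partial_u\big(m+\sqrt m\,Pf\big),\]
where $\Cc\psi(u):=\int_\R\frac{\psi(u_*)}{u-u_*-i0}\,du_*$. The operator $\Cc$ is the Fourier multiplier by $2\pi i$ times the indicator of a half-line. It is thus bounded on every $H^r(\R)$, and $\operatorname{Im}\Cc\psi=\pi\psi$ for real $\psi$. In polar coordinates, the kernel becomes
\begin{gather*}
B(v,v-v_*;\nabla F)=\int_\Sp(\omega\otimes\omega)\,a_f(u)\,\delta(\omega\cdot(v-v_*))\,d\omega,\\
a_f(u):=\frac\pi{(2\pi)^d}\int_0^\infty\frac{\kappa^d\,\widehat V(\kappa)^2}{|1+\widehat V(\kappa)z_f(u)|^2}\,d\kappa.
\end{gather*}
Integrating first over $v_*$, we find that the right-hand side of~\eqref{eq:LB} equals
\[\int_\Sp\partial_u\Big(a_f\big(\sqrt m\,P\phi\;\partial_uF-F\,\partial_u(\sqrt m\,P\phi)\big)\Big)\,d\omega=\int_\Sp\partial_u\big(\sqrt\mu\,a_f\,Q(\phi,\phi)\big)\,d\omega,\]
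with the bilinear expression
\[Q(g,h):=\sqrt m\,\big(Pg\;\partial_uh-h\;\partial_uPg\big).\]
Since $P\sqrt\mu=\sqrt m$ and $D\sqrt\mu=0$, we have $Q(\sqrt\mu,h)=mDh$ and $Q(g,\sqrt\mu)=-m\Pi Dg$, so
\[J(f):=Q(\phi,\phi)=\ell f+Q(f,f),\qquad\ell f:=m\,(1-\Pi)Df.\]
Whenever $a_f$ is bounded, equation~\eqref{eq:LB} is therefore equivalent to $\partial_tf=-\int_\Sp D^*(a_fJ(f))\,d\omega$, that is,
\begin{equation}\label{eq:f}
\partial_tf+\Lc f=-\int_\Sp D^*N(f)\,d\omega,
\end{equation}
where $a_0$ is the coefficient at $f=0$ and
\[\Lc f:=\int_\Sp D^*(a_0\,\ell f)\,d\omega,\qquad N(f):=a_fJ(f)-a_0\,\ell f.\]

Let $\pi_0$ be the orthogonal projection of $L^2(\R^d)$ onto the span of $\sqrt\mu$, $v_j\sqrt\mu$, $|v|^2\sqrt\mu$. For $\psi$ in this span, $D\psi$ is $\gamma$ times a function of $u$, so $D\psi=\Pi D\psi$. As $P\ell f=0$ and $PQ(f,f)=0$, we obtain the conservation laws in the form
\begin{equation}\label{eq:cons}
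\Lc\pi_0=\pi_0\Lc=0,\qquad\pi_0D^*N(f)=0.
\end{equation}

From now on we fix $s>\frac32$ and an exponent $\frac12<\sigma<s-1$. With the weight $\rho(u):=(1+u^2)^{-1}$, we define the dissipation norm in the direction $\omega$ and its average,
\[|g|_r:=\|\rho g\|_{H^r}+\|\rho\,\partial_ug\|_{H^r},\qquad\tn g_r^2:=\int_\Sp|g|_r^2\,d\omega.\]
The first definition is also used for functions of $u$ alone, with norms on $\R$. Note that
\begin{equation}\label{eq:triv}
|Pg|_r\le|g|_r\lesssim\|g\|_{H^{r+1}},\qquad\text{hence}\qquad|g|_\sigma\lesssim\|g\|_{H^s}.
\end{equation}
In the next three lemmas $\omega$ is fixed. The first one explains why no condition on $s$ involves the dimension.

\begin{lem}[Products]\label{lem:prod}
Let $r\ge0$.
\begin{enumerate}[(i)]
\item If $\psi=\psi(u)$ is a function on $\R$, and $g$ is a function on $\R^d$ or on $\R$, then
\begin{align*}
\|\psi g\|_{H^r}&\lesssim\|\psi\|_{H^\sigma}\|g\|_{H^r}+\|\psi\|_{H^r}\|g\|_{H^\sigma},\\
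\|\psi g\|_{L^2}&\lesssim\min\big\{\|\psi\|_{H^\sigma}\|g\|_{L^2}\,,\,\|\psi\|_{L^2}\|g\|_{H^\sigma}\big\}.
\end{align*}
\item For functions $g,h$ on $\R^d$, we have $\|\rho^{-2}\ell h\|_{H^r}\lesssim|h|_r$ and
\begin{align*}
\|\rho^{-2}Q(g,h)\|_{H^r}&\lesssim|Pg|_\sigma|h|_r+|Pg|_r|h|_\sigma,\\
\|\rho^{-2}Q(g,h)\|_{L^2}&\lesssim\min\big\{|Pg|_\sigma|h|_0\,,\,|Pg|_0|h|_\sigma\big\}.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
In the variables $(\tau,\xi)$ dual to $(u,y)$,
\[|\widehat{\psi g}(\tau,\xi)|\le\int_\R|\widehat\psi(\tau')|\,|\widehat g(\tau-\tau',\xi)|\,d\tau'.\]
Apply Young's inequality $L^1*L^2\subset L^2$ in $\tau$, with either factor in $L^1$, use $\|\cdot\|_{L^1_\tau}\lesssim\|\langle\tau\rangle^\sigma\cdot\|_{L^2_\tau}$, and take the $L^2$ norm in $\xi$. This gives the two $L^2$ bounds in~(i). The $H^r$ bound follows in the same way after inserting $\langle(\tau,\xi)\rangle^r\lesssim\langle(\tau-\tau',\xi)\rangle^r+\langle\tau'\rangle^r$. For~(ii), write
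\begin{align*}
\rho^{-2}\ell h&=(1-\Pi)\big(\rho^{-3}m\,(\rho\,\partial_uh)+\rho^{-3}um\,(\rho h)\big),\\
\rho^{-2}Q(g,h)&=\rho^{-4}\sqrt m\,\big((\rho Pg)(\rho\,\partial_uh)-(\rho\,\partial_uPg)(\rho h)\big).
\end{align*}
The Gaussian prefactors belong to $C_b^\infty$, and~(i) applies to the two products.
\end{proof}

Screening enters~\eqref{eq:f} only through the scalar function $a_f$, which we estimate next.

\begin{lem}[Screening coefficient]\label{lem:a}
We have $a_0\in C_b^\infty(\R)$ and $a_0\simeq1$. Moreover, there is $\eta\in(0,1)$ such that, if $|Pf|_\sigma\le\eta$ and $|Pg|_\sigma\le\eta$, then $|1+\widehat V(\kappa)z_f|\simeq1$, $a_f\simeq1$, and
\[\|a_f-a_g\|_{L^2}\lesssim|P(f-g)|_0,\qquad\|a_f-a_0\|_{H^r}\lesssim|Pf|_r\quad\text{for $r\in\{\sigma,s\}$}.\]
\end{lem}

\begin{proof}
The function $z_0=\Cc m'$ lies in every $H^r(\R)$, so it belongs to $C_b^\infty$ and vanishes at infinity. Consider $1+\lambda z_0(u)$ on the compact set $0\le\lambda\le\|V\|_{L^1}$, $-\infty\le u\le\infty$. It equals $1$ if $\lambda=0$ or $u=\pm\infty$. It equals $1+2\lambda$ if $u=0$, since $m'=-2um$. Elsewhere its imaginary part $\pi\lambda m'(u)$ is nonzero. By continuity $|1+\lambda z_0|\simeq1$, so $(1+\lambda z_0)^{-1}$ is bounded in $C_b^\infty$ uniformly in $\lambda$. With~\eqref{eq:V}, this proves the claims on $a_0$.

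Next, $z_f-z_g=\Cc\partial_u(\sqrt m\,P(f-g))$ satisfies $\|z_f-z_g\|_{H^r}\lesssim|P(f-g)|_r$. Hence
\[1+\lambda z_f=(1+\lambda z_0)(1-\theta),\qquad\theta:=-\lambda\,\frac{z_f-z_0}{1+\lambda z_0},\qquad\|\theta\|_{H^r}\lesssim|Pf|_r.\]
For small $\eta$ we have $\|\theta\|_{L^\infty}\le\frac12$, and thus $|1+\lambda z_f|\simeq1$; the same holds for $g$. This gives $a_f\simeq1$ and $|a_f-a_g|\lesssim|z_f-z_g|$ pointwise, whence the $L^2$ bound. Finally,
\[\frac1{|1+\lambda z_f|^2}-\frac1{|1+\lambda z_0|^2}=\frac1{|1+\lambda z_0|^2}\sum_{j+l\ge1}\theta^j\bar\theta^l.\]
By Lemma~\ref{lem:prod}(i) and induction on $j+l$, simultaneously for $r=\sigma$ and $r=s$, we have $\|\theta^j\bar\theta^l\|_{H^r}\le(C\|\theta\|_{H^\sigma})^{j+l-1}\|\theta\|_{H^r}$. For small $\eta$ the $H^r$ norm of the series is therefore $\lesssim|Pf|_r$. It remains to set $\lambda=\widehat V(\kappa)$ and to integrate against $\kappa^d\widehat V(\kappa)^2d\kappa$.
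\end{proof}

These two lemmas give all that is needed about the nonlinearity. In the difference estimate, only $Pg$ is required to be small; this will be useful for uniqueness.

\begin{lem}[Nonlinear estimates]\label{lem:N}
If $|f|_\sigma\le\eta$ and $|Pg|_\sigma\le\eta$, then
\[\|\rho^{-2}N(f)\|_{H^s}\lesssim|f|_\sigma|f|_s,\qquad\|\rho^{-2}(N(f)-N(g))\|_{L^2}\lesssim\big(|f|_\sigma+|Pg|_\sigma\big)\,|f-g|_0.\]
\end{lem}

\begin{proof}
Lemma~\ref{lem:prod}(ii) gives $\|\rho^{-2}J(f)\|_{H^r}\lesssim|f|_r$ for $r\in\{\sigma,s\}$. With $w:=f-g$,
\begin{align*}
N(f)&=(a_f-a_0)J(f)+a_0\,Q(f,f),\\
N(f)-N(g)&=(a_f-a_g)J(f)+(a_g-a_0)\,\ell w+a_g\,Q(w,f)+a_g\,Q(g,w).
\end{align*}
For the first line, use the $H^s$ bounds of Lemmas~\ref{lem:prod} and~\ref{lem:a}. For the second, use the $L^2$ bounds of Lemma~\ref{lem:prod}, always placing in $L^2$ the factor that involves $f-g$. After multiplication by $\rho^{-2}$, the four terms are bounded by constant multiples of $|w|_0|f|_\sigma$, $|Pg|_\sigma|w|_0$, $|w|_0|f|_\sigma$ and $|Pg|_\sigma|w|_0$, respectively.
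\end{proof}

We come to the linearized operator $\Lc$, which is bounded from $H^1$ to $H^{-1}$. The following lemma is the only place where different directions $\omega$ are combined.

\begin{lem}[Coercivity]\label{lem:coer}
For all $g\in H^1(\R^d)$,
\[\tn g_0^2\lesssim\langle\Lc g,g\rangle+\|\pi_0g\|_{L^2}^2.\]
\end{lem}

\begin{proof}
By density we may take $g$ in the Schwartz class. By~\eqref{eq:cons} and $\tn{\pi_0g}_0\lesssim\|\pi_0g\|_{L^2}$, we may also assume $\pi_0g=0$. Let $\E$ and $\E_*$ denote integration against $\mu\,dv$ and $\mu_*\,dv_*$, and set
\[h:=g/\sqrt\mu,\qquad q(v,v_*):=(v-v_*)\wedge(\nabla h-\nabla_*h_*),\qquad\Ec:=\E\,\E_*\big[|v-v_*|^{-3}|q|^2\big].\]
We show in Step~1 that $\langle\Lc g,g\rangle\simeq\Ec$, and in the remaining steps that $\tn g_0^2\lesssim\Ec$.

\step1 The Dirichlet form.\\
As $\Pi$ commutes with $a_0m$, we have
\begin{equation}\label{eq:dir}
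\langle\Lc g,g\rangle=\int_\Sp\int_{\R^d}a_0\,m\,|(1-\Pi)Dg|^2\,dv\,d\omega.
\end{equation}
Since $Dg=\sqrt m\,\gamma\,\partial_uh$, the integral $\int|(1-\Pi)Dg|^2dy$ is $m(u)$ times the variance of $\partial_uh$ under the probability measure $\gamma^2dy$. A variance is half the mean square difference of two independent copies, and $a_0\simeq1$, so
\[\langle\Lc g,g\rangle\simeq\E\,\E_*\int_\Sp\delta(\omega\cdot(v-v_*))\,|\omega\cdot(\nabla h-\nabla_*h_*)|^2\,d\omega.\]
By rotational symmetry in $x^\bot$, we have $\int_\Sp\delta(\omega\cdot x)|\omega\cdot e|^2d\omega=c_d|x|^{-3}|x\wedge e|^2$ for some $c_d>0$. Hence $\langle\Lc g,g\rangle\simeq\Ec$.

\step2 Proof that
\begin{equation}\label{eq:grad}
\E\big[\rv^{-3}\big(|\nabla h|^2+|v\wedge\nabla h|^2\big)\big]\lesssim\Ec.
\end{equation}
We have $\E[(1,v,|v|^2)h]=0$, and $\E[X\cdot\nabla h]=\E[(2v\cdot X-\operatorname{div}X)h]$ for polynomial vector fields $X$. The choices $X=e_i$, $X=v_ie_j$ and $X=v_iv-|v|^2e_i$ show, respectively, that
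\begin{gather*}
\E[\nabla h]=0,\\
M:=\E[v\otimes\nabla h]=\E[(2v\otimes v-\operatorname{Id})h]\quad\text{is symmetric and traceless},\\
\E[(v\wedge\nabla h)v]=-(d-1)\E[vh]=0.
\end{gather*}
Expanding $q$ into four terms and using $\E[v]=0$ and $\E[v\otimes v]=\frac12\operatorname{Id}$, we deduce
\[\E_*[q]=v\wedge\nabla h,\qquad b:=\E_*[q\,v_*]=\tfrac{d-1}2\nabla h+Mv.\]
Since $\E_*[|v-v_*|^3\langle v_*\rangle^2]\lesssim\rv^3$, the Cauchy--Schwarz inequality gives
\[\E\big[\rv^{-3}\big(|v\wedge\nabla h|^2+|b|^2\big)\big]\lesssim\Ec.\]
Finally $\E[v\otimes b]=\frac d2M$, so $|M|^2\lesssim\E[\rv^{-3}|b|^2]\lesssim\Ec$. As $d\ge2$, this proves~\eqref{eq:grad}.

\step3 Proof that $\int\rv^{-1}g^2\lesssim\Ec$.\\
Let $\bar h$ be the Lebesgue average of $h$ on the ball $U:=\{|v|^2\le2d+1\}$, and set $\tilde g:=\sqrt\mu\,(h-\bar h)$. Poincar\'e's inequality and~\eqref{eq:grad} give $\int_U\tilde g^2\lesssim\Ec$. Expanding the square, integrating by parts, and using $\operatorname{div}(\rv^{-3}v)\le d\rv^{-3}$, we get
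\[\int_{\R^d}\rv^{-3}(|v|^2-d)\,\tilde g^2\le\int_{\R^d}\rv^{-3}|(\nabla+v)\tilde g|^2=\E\big[\rv^{-3}|\nabla h|^2\big]\lesssim\Ec.\]
Outside $U$ we have $|v|^2-d\ge\frac12\rv^2$, hence $\int\rv^{-1}\tilde g^2\lesssim\Ec$. Since $\bar h=-\int\sqrt\mu\,\tilde g$, also $\bar h^2\lesssim\Ec$, and the claim follows.

\step4 Conclusion.\\
For any vector $e$, the identity $(v\wedge e)\omega=(\omega\cdot e)v-ue$ gives $\rv|\omega\cdot e|\lesssim\langle u\rangle(|e|+|v\wedge e|)$. Moreover,
\[\int_\Sp\langle u\rangle^{-2}d\omega\lesssim\int_0^\pi\frac{d\vartheta}{1+|v|^2\cos^2\vartheta}=\frac\pi\rv.\]
As $\rho^2=\langle u\rangle^{-4}$, it follows that
\[\tn g_0^2\lesssim\int_{\R^d}\Big(\rv^{-1}g^2+\rv^{-3}\big(|\nabla g|^2+|v\wedge\nabla g|^2\big)\Big).\]
Since $\nabla g=\sqrt\mu\,\nabla h-vg$ and $v\wedge\nabla g=\sqrt\mu\;v\wedge\nabla h$, Steps~2 and~3 bound this by $C\Ec$.
\end{proof}

Thus $\Ac:=\Lc+\pi_0$ is coercive with no constraint. We solve the linear problem for this operator; the added term will vanish on the nonlinear solution. For continuous $f:\R^+\to L^2(\R^d)$ and for $G=G(t,\omega,v)$, set
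\[\|f\|_{X^r}:=\sup_{t\ge0}\|f^t\|_{H^r}+\Big(\int_0^\infty\tn{f^t}_r^2\,dt\Big)^\frac12,\qquad\|G\|_{Y^r}:=\|\rho^{-2}G\|_{L^2(\R^+\times\Sp;H^r)}.\]
We use two standard facts. The first is the energy identity: if $f\in L^2(I;H^1)$ and $\partial_tf\in L^2(I;H^{-1})$ on a compact interval $I$, then $f\in C(I;L^2)$ and $\frac d{dt}\|f\|_{L^2}^2=2\langle\partial_tf,f\rangle$ \cite[Chapter~III, Lemma~1.2]{Temam}. The second is interpolation with change of measure~\cite{SW}: a linear map that is bounded from $L^2(w_j)$ to $L^2(w_j')$ for $j=0,1$ is bounded from $L^2(w_0^{1-\vartheta}w_1^\vartheta)$ to $L^2((w_0')^{1-\vartheta}(w_1')^\vartheta)$ for $0<\vartheta<1$, with norm at most the larger of the two norms.

\begin{prop}[Linear problem]\label{prop:lin}
Let $r\ge1$ be real, $f^\circ\in H^r$ and $G\in Y^r$. The problem
\begin{equation}\label{eq:lin}
\partial_tf+\Ac f=-\int_\Sp D^*G\,d\omega,\qquad f|_{t=0}=f^\circ,
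\end{equation}
has a unique solution in $L^\infty_\loc(\R^+;H^1)$, and it satisfies
\[\|f\|_{X^r}\lesssim\|f^\circ\|_{H^r}+\|G\|_{Y^r},\qquad\|f\|_{X^0}\lesssim\|f^\circ\|_{L^2}+\|G\|_{Y^0}.\]
\end{prop}

\begin{proof}
We bound the source and the commutators, and then apply the energy method.

\step1 Proof that, for every multi-index $\alpha$,
\begin{align}
|\langle\nabla^\alpha D^*G,g\rangle|&\lesssim\|\rho^{-2}G\|_{H^{|\alpha|}}\,|g|_0,\label{eq:source}\\
|\langle[\nabla^\alpha,\Ac]f,g\rangle|&\lesssim\sum_{\alpha'<\alpha}\tn{\nabla^{\alpha'}f}_0\,\tn g_0.\label{eq:comm}
\end{align}
The pairing in~\eqref{eq:source} equals $\langle\nabla^\alpha G,\partial_ug\rangle+\langle\nabla^\alpha(uG),g\rangle$. The bound follows from Leibniz' rule, since $\rho^2$, $u\rho^2$ and all their derivatives are $O(\rho)$. For~\eqref{eq:comm}, write
\[\Lc=\sum_{i,j\in\{0,1\}}\int_\Sp(-\partial_u)^iK_{ij}\,\partial_u^j\,d\omega,\qquad K_{ij}:=u^{2-i-j}a_0\,m\,(1-\Pi).\]
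Each $K_{ij}$ is a finite sum of operators of the two forms
\[g\mapsto\chi(u)\,g,\qquad g\mapsto\chi(u)\,\gamma_1(y)\int_{\omega^\bot}\gamma_2(y')\,g(u\omega+y')\,dy',\]
where $\chi,\gamma_1,\gamma_2$ are Schwartz functions with seminorms bounded uniformly in $\omega$. Any such sum $K$ satisfies $\|\rho^{-1}Kg\|_{L^2}\lesssim\|\rho g\|_{L^2}$. Its commutator with $\partial_u$ or $\nabla_y$ is again such a sum, as the derivative falls on $\chi$, $\gamma_1$ or, after an integration by parts, $\gamma_2$. Hence $[\nabla^\alpha,K_{ij}]=\sum_{\alpha'<\alpha}K_{ij}^{\alpha'}\nabla^{\alpha'}$, with $K^{\alpha'}_{ij}$ in the same class. Since $\nabla^\alpha$ commutes with $\partial_u$, this proves~\eqref{eq:comm} for $\Lc$. It also holds for $\pi_0$, because $[\nabla^\alpha,\pi_0]$ is an integral operator with kernel in the Schwartz class and $\|\rv^{-2}g\|_{L^2}\lesssim\tn g_0$.

\step2 Integer exponents.\\
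Any solution in $L^\infty_\loc(\R^+;H^1)$ obeys the energy identity. By Lemma~\ref{lem:coer} and~\eqref{eq:source}, this gives the $X^0$ estimate, and therefore uniqueness.

For existence, let $\Gamma_n$ be the Fourier truncation to frequencies of size at most $n$. The operator $\Gamma_n\Ac$ is bounded on $\Gamma_nL^2$, so the ordinary differential equation
\[\partial_tf_n+\Gamma_n\Ac f_n=-\Gamma_n\int_\Sp D^*G\,d\omega,\qquad f_n|_{t=0}=\Gamma_nf^\circ,\]
has a global solution in that space. Let $r$ be an integer and $|\alpha|\le r$. Apply $\nabla^\alpha$ and pair with $\nabla^\alpha f_n=\Gamma_n\nabla^\alpha f_n$. Lemma~\ref{lem:coer}, Step~1 and Young's inequality give
\[\frac d{dt}\|\nabla^\alpha f_n\|_{L^2}^2+c\,\tn{\nabla^\alpha f_n}_0^2\le C\int_\Sp\|\rho^{-2}G\|_{H^r}^2\,d\omega+C\sum_{\alpha'<\alpha}\tn{\nabla^{\alpha'}f_n}_0^2.\]
Integrate in time and argue by induction on $|\alpha|$. As $\tn g_r\lesssim\sum_{|\alpha|\le r}\tn{\nabla^\alpha g}_0$, we obtain the $X^r$ estimate for $f_n$, uniformly in $n$. A weak-$*$ limit point of $(f_n)_n$ in $L^\infty(\R^+;H^r)$ solves~\eqref{eq:lin}, and it satisfies the same estimate by weak lower semicontinuity.

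\step3 Real exponents.\\
Consider the linear maps sending $(f^\circ,\rho^{-2}G)$ to $f^t$, for fixed $t$, and to $(\rho f,\rho\,\partial_uf)$. By Step~2, for each integer $r\ge1$ they are bounded from $H^r\times L^2(\R^+\times\Sp;H^r)$ to $H^r$ and to $L^2(\R^+\times\Sp;H^r)^2$, respectively, uniformly in $t$. After a Fourier transform in $v$, all these spaces are $L^2$ spaces with weight $\langle\cdot\rangle^{2r}$. Interpolation gives the estimate for all real $r\ge1$.
\end{proof}

The theorem now follows from Lemma~\ref{lem:N} and Proposition~\ref{prop:lin}.

\begin{proof}[Proof of Theorem~\ref{th:global}]
Let $R_0>0$ be a small constant depending only on $d,V,s$, which we decrease finitely many times below.

\step1 Existence.\\
For $R\le R_0$, let $\mathbb B_R:=\{f:\|f\|_{X^s}\le R\}$. By weak lower semicontinuity of the $X^s$ norm, this ball is complete for the $X^0$ distance. By~\eqref{eq:triv}, its elements satisfy $|f^t|_\sigma\le CR\le\eta$ for all $t$ and $\omega$. Squaring the estimates of Lemma~\ref{lem:N} and integrating over $t$ and $\omega$, we get for $f,g\in\mathbb B_R$,
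\[\|N(f)\|_{Y^s}\lesssim R^2,\qquad\|N(f)-N(g)\|_{Y^0}\lesssim R\,\|f-g\|_{X^0}.\]
Let $Tf$ be the solution of~\eqref{eq:lin} with $G=N(f)$. By Proposition~\ref{prop:lin}, there is a constant $C_0$ such that
\[\|Tf\|_{X^s}\le C_0\big(\|f^\circ\|_{H^s}+R^2\big),\qquad\|Tf-Tg\|_{X^0}\le C_0R\,\|f-g\|_{X^0}.\]
Take $R_0\le\frac1{2C_0}$, $C_{V,1,s}:=2C_0/R_0$ and $R:=2C_0\|f^\circ\|_{H^s}\le R_0$. Then $T$ is a contraction of $\mathbb B_R$ into itself, and its fixed point $f$ satisfies
\[\|f\|_{X^s}\le2C_0\|f^\circ\|_{H^s}.\]
Applying $\pi_0$ to its equation and using~\eqref{eq:cons}, we find $\partial_t\pi_0f+\pi_0f=0$. The centering condition reads $\pi_0f^\circ=0$, so $\pi_0f=0$ for all times and $f$ solves~\eqref{eq:f}. By Lemma~\ref{lem:a}, $\e$ is bounded away from zero. Moreover $a_fJ(f)=a_0\ell f+N(f)\in Y^s$, whence $\partial_tf\in L^2(\R^+;H^{s-1})$.

\step2 Positivity.\\
Let $\phi:=\sqrt\mu+f$ and $\psi:=\min\{\phi,0\}\in L^\infty(\R^+;H^1)$, so that $\psi|_{t=0}=0$. Almost everywhere, either $(\psi,\nabla\psi)=(\phi,\nabla\phi)$ or $(\psi,\nabla\psi)=0$. Since $Q(\phi,\cdot)$ is a first-order differential operator, this implies
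\[Q(\phi,\phi)\,D\psi=Q(\phi,\psi)\,D\psi=m|D\psi|^2+Q(f,\psi)\,D\psi.\]
As $\partial_t\phi\in L^2(\R^+;L^2)$, the chain rule yields
\[\frac12\frac d{dt}\|\psi\|_{L^2}^2=-\int_\Sp\int_{\R^d}a_f\,m\,|D\psi|^2\,dv\,d\omega-\int_\Sp\langle a_f\,Q(f,\psi),D\psi\rangle\,d\omega.\]
By $a_f\simeq a_0$ and~\eqref{eq:dir}, the first term is at most $-c\langle\Lc\psi,\psi\rangle$. By Lemma~\ref{lem:prod}(ii) and $\|\rho^2D\psi\|_{L^2}\lesssim|\psi|_0$, the second is at most $CR_0\tn\psi_0^2$. Lemma~\ref{lem:coer} then gives
\begin{equation}\label{eq:gron}
\frac d{dt}\|\psi\|_{L^2}^2\le-(c-CR_0)\,\tn\psi_0^2+C\|\psi\|_{L^2}^2.
\end{equation}
For small $R_0$, Gr\"onwall's lemma shows that $\psi=0$, that is, $F\ge0$.

\step3 Uniqueness.\\
Let $g\in L^\infty_\loc(\R^+;H^s)$ define another solution with the same data. By the equation, $g$ is continuous in time as a distribution, after modification on a null set of times. It is therefore weakly continuous in $H^s$. Suppose that $f$ and $g$ agree on a maximal interval $[0,t_0]$ with $0\le t_0<\infty$.

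We have $\rho Pg=\int_{\omega^\bot}\sqrt\gamma\,\chi\,\rv^{-1}g\,dy$, where $\chi:=\rv\rho\sqrt\gamma$ is bounded in $C_b^\infty(\R^d)$ uniformly in $\omega$. Hence
\[|Pg^t|_\sigma\lesssim\|\rho Pg^t\|_{H^{\sigma+1}}\lesssim\|\rv^{-1}g^t\|_{H^{\sigma+1}}.\]
Since $\sigma+1<s$, Rellich's theorem shows that multiplication by $\rv^{-1}$ is compact from $H^s$ to $H^{\sigma+1}$. The right-hand side is thus continuous in $t$, and it is $\lesssim R_0$ at $t=t_0$. So there is $t_1>t_0$ such that $|Pg^t|_\sigma\le CR_0\le\eta$ for all $t\in[t_0,t_1]$ and all $\omega$.

On this interval $a_g$ is bounded, so $g$ solves~\eqref{eq:f}, and $w:=f-g$ satisfies
\[\partial_tw+\Lc w=-\int_\Sp D^*\big(N(f)-N(g)\big)\,d\omega,\qquad\|\rho^{-2}(N(f)-N(g))\|_{L^2}\lesssim R_0\,|w|_0,\]
by Lemma~\ref{lem:N}. In particular $w\in L^\infty([t_0,t_1];H^1)$ and $\partial_tw\in L^\infty([t_0,t_1];H^{-1})$. The energy identity, Lemma~\ref{lem:coer} and~\eqref{eq:source} show that $w$ satisfies~\eqref{eq:gron} in place of $\psi$. Since $w^{t_0}=0$, we conclude that $w=0$ on $[t_0,t_1]$, which contradicts the maximality of $t_0$.
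\end{proof}

\end{document}
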